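\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\m}[1]{\boldsymbol{#1}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\an}[1]{\|#1\|_{\mathcal{A}(\Omega)}}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{rem}{Remark}

\title{On the Equivalence of Gridless SPICE and Atomic Norm Denoising: A Short Cyclic Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yang and Xie showed that gridless SPICE (GLS) is equivalent to atomic norm denoising under three noise models, for complete and incomplete data. Their proof combines the semidefinite characterization of the atomic norm with several variational identities for matrix inverses. We give a short proof that needs neither. Three explicit substitutions lead from the denoising problem to its semidefinite program, from there to GLS, and from GLS back to the start, and none of them increases the cost. The only lemmas are the scalar inequality $2t\le 1+t^2$, applied to the noise, and the classical Vandermonde decomposition, whose proof is included. The argument covers all minimizers, singular covariances and vanishing noise variances. The semidefinite characterization itself follows as a by-product.
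\end{abstract}

\begin{IEEEkeywords}
Line spectral estimation, gridless SPICE, atomic norm denoising, missing data, Vandermonde decomposition.
\end{IEEEkeywords}

\section{Introduction}

Line spectral estimation asks for the frequencies $f_k\in[0,1)$ and amplitudes $s_k\in\bC$ of a sum of sinusoids, given the noisy samples
\begin{equation}
y_j=\sum_{k=1}^K s_k e^{i2\pi(j-1)f_k}+e_j,\qquad j\in\Omega\subset\{1,\dots,M\}.
\end{equation}
The data are complete if the number of samples $L=|\Omega|$ equals $M$, and incomplete otherwise.

Two families of convex methods treat this problem without a frequency grid. Atomic norm denoising (AND) penalizes a continuous analogue of the $\ell_1$ norm and is solved as a semidefinite program (SDP) \cite{BTR,TBSR}. Gridless SPICE (GLS) \cite{YX} minimizes the covariance fitting criterion of SPICE \cite{SBL} over a Toeplitz model. Both families are reviewed in \cite{survey}. Yang and Xie \cite[Theorem 2]{YX} proved that the two approaches return the same Toeplitz matrix up to an explicit factor, and hence the same frequencies.

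Such a connection was first found on a grid, by Rojas, Katselis and Hjalmarsson \cite{RKH}, who followed Elfving's theorem on optimal design, and by Babu and Stoica \cite{BS}. The most direct proof that we know is due to Stoica, Zachariah and Li \cite{SZL}, and is also for a grid. It writes $\m y^H\m R^{-1}\m y$ as the value of a regularized least squares problem and then minimizes over the powers. Other penalties are treated in the same way in \cite{SAJ}, and singular covariances in linear regression are studied in \cite{MZS}. The gridless proof in \cite{YX} uses an identity of the same kind. It also needs an identity for the missing samples and the theorem of \cite{BTR,TBSR} that the SDP computes the atomic norm.

The gridless statement thus involves three problems: AND, its SDP, and GLS. The existing argument compares them in pairs and proves each comparison in both directions. We place them on a cycle, so that one direction of each comparison suffices. This paper provides the following:
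\begin{enumerate}
\item a proof of all three cases of \cite[Theorem 2]{YX}, with the scale factor, by three substitutions that invert no matrix;
\item the equality of the full solution sets, with no assumption of uniqueness or nonsingularity;
\item the SDP formula for the atomic norm as a consequence of the argument, where it was previously an input.
\end{enumerate}
Each substitution has a precedent, credited in Section~\ref{sec:compare}. The simplification comes from the way they are joined.

We write $(\cdot)^H$ for the conjugate transpose and $\m X\ge\m 0$ when $\m X$ is positive semidefinite (PSD). The subscript $\Omega$ selects a subvector or a principal submatrix. The vector $\m y\in\bC^L$ holds the observed samples only. The $M\times M$ Hermitian Toeplitz matrix with first row $\m u^T$ is $T(\m u)$. For $\m\sigma\in[0,\infty)^L$ we put $\m D=\mathrm{diag}(\m\sigma)$ and $\bar\sigma=\frac1L\sum_j\sigma_j$. All sums over $k$ are finite and may be empty.

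Section~\ref{sec:prelim} defines the problems. Section~\ref{sec:main} states and proves the equivalence and compares the proof with earlier ones. Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

Throughout, we assume $\m y\ne\m 0$ and set
\begin{equation}
c=\|\m y\|_2/\sqrt L .
\end{equation}
(For $\m y=\m 0$, both methods return $\m u=\m 0$ in Cases 1 and 2 below, and the AND problem of Case 3 is undefined.)

\subsection{GLS}

With $\m R=T(\m u)_\Omega+\m D$, GLS is the problem
\begin{equation}\label{eq:GLS}
\min_{\m u,\m\sigma}\ \mathrm{tr}(\m R)+\|\m y\|_2^2\,\m y^H\m R^{-1}\m y
\quad\text{subject to } T(\m u)\ge\m 0 .
\end{equation}
The matrix $\m R$ may be singular. As in \cite{YX}, the notation $\m y^H\m R^{-1}\m y$ stands for the least $t$ such that
\begin{equation}\label{eq:LMIG}
\begin{bmatrix}t&\m y^H\\ \m y&\m R\end{bmatrix}\ge\m 0,
\end{equation}
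and for $+\infty$ if there is no such $t$. The noise follows one of three models.
\begin{itemize}
\item \emph{Case 1 (heteroscedastic):} the $\sigma_j\ge0$ are free.
\item \emph{Case 2 (homoscedastic):} all $\sigma_j$ equal one free value $\sigma\ge0$.
\item \emph{Case 3 (known variance):} all $\sigma_j$ equal a given $\sigma_0>0$.
\end{itemize}

\subsection{AND and Its SDP}

Let $\m a(f)=[1,e^{i2\pi f},\dots,e^{i2\pi(M-1)f}]^T$. The atomic norm of $\m z_\Omega\in\bC^L$ is
\begin{equation}\label{eq:norm}
\an{\m z_\Omega}=\min\Big\{\sum_k|s_k| :\ \m z_\Omega=\sum_k s_k\m a_\Omega(f_k)\Big\}.
\end{equation}
The minimum exists because the atoms $\phi\,\m a_\Omega(f)$, $|\phi|=1$, span $\bC^L$ and have a compact convex hull. A representation that attains it is called an \emph{atomic decomposition}. The AND problem is
\begin{equation}\label{eq:AND}
\min_{\m z_\Omega}\
\begin{cases}
\sqrt L\,\an{\m z_\Omega}+\|\m y-\m z_\Omega\|_1 & \text{in Case 1},\\[2pt]
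\an{\m z_\Omega}+\|\m y-\m z_\Omega\|_2 & \text{in Case 2},\\[2pt]
\tau\an{\m z_\Omega}+\frac12\|\m y-\m z_\Omega\|_2^2 & \text{in Case 3},
\end{cases}
\end{equation}
where $\tau=\sigma_0/c=\sqrt L\sigma_0/\|\m y\|_2$. \emph{Its SDP} is obtained by replacing $\an{\m z_\Omega}$ with $\frac12(x+u_1)$ and minimizing over all $x$, $\m u$ and $\m z\in\bC^M$ such that
\begin{equation}\label{eq:LMIS}
\begin{bmatrix}x&\m z^H\\ \m z&T(\m u)\end{bmatrix}\ge\m 0 .
\end{equation}
We do not assume that this replacement is exact.

\section{Equivalence of GLS and AND}\label{sec:main}

\subsection{Basic Lemmas}

The matrix $\m a(f)\m a(f)^H$ is PSD and Toeplitz, with ones on its diagonal. The classical converse \cite{CF} is the means by which both methods turn $\m u$ into frequencies. It is proved in the Appendix.

\begin{lem}[Vandermonde decomposition]\label{lem:V}
If $T(\m u)\ge\m 0$, then $T(\m u)=\sum_k p_k\m a(f_k)\m a(f_k)^H$ for some $f_k\in[0,1)$ and $p_k>0$.
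\end{lem}

The three noise models are handled together through the following set $\mathcal S$ and function $g$:
\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
 & \text{Case 1} & \text{Case 2} & \text{Case 3}\\ \hline
\mathcal S & [0,\infty)^L & \{\sigma\m 1:\sigma\ge0\} & \{\tau\m 1\}\\
g(\m e) & 2\|\m e\|_1/\sqrt L & 2\|\m e\|_2 & \tau+\|\m e\|_2^2/\tau
\end{array}
\end{equation}

\begin{lem}\label{lem:N}
For every $\m e\in\bC^L$,
\[
g(\m e)=\min\{\bar\sigma+\m r^H\m D\m r:\ \m\sigma\in\mathcal S,\ \m r\in\bC^L,\ \m D\m r=\m e\}.
\]
\end{lem}

\begin{IEEEproof}
Read $0/0$ as $0$. In Case 1, $\sigma_j(1/L+|r_j|^2)\ge 2\sigma_j|r_j|/\sqrt L=2|e_j|/\sqrt L$, with equality for $\sigma_j=\sqrt L|e_j|$ and $r_j=e_j/\sigma_j$. In Case 2, $\sigma(1+\|\m r\|_2^2)\ge2\sigma\|\m r\|_2=2\|\m e\|_2$, with equality for $\sigma=\|\m e\|_2$ and $\m r=\m e/\sigma$. In Case 3 the only choice is $\m r=\m e/\tau$.
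\end{IEEEproof}

\subsection{The Equivalence Theorem}

\begin{thm}\label{thm:main}
In each of Cases 1--3, GLS, AND and the SDP of AND have solutions, and the following statements about $\m u$ are equivalent.
\begin{enumerate}
\item[(i)] $T(\m u)=\sum_k|s_k|\,\m a(f_k)\m a(f_k)^H$, where $\sum_k s_k\m a_\Omega(f_k)$ is an atomic decomposition of a solution of the AND problem \eqref{eq:AND}.
\item[(ii)] $\m u$ is part of a solution of the SDP of \eqref{eq:AND}.
\item[(iii)] $\frac{\|\m y\|_2}{\sqrt L}\m u$ is part of a solution of the GLS problem \eqref{eq:GLS}.
\end{enumerate}
When they hold, every Vandermonde decomposition of $T(\m u)$ is of the form in (i).
\end{thm}

The equivalence of (ii) and (iii) is \cite[Theorem 2]{YX}. Statement (i) and the last sentence say that the frequencies of GLS are those of AND, and that the powers of GLS are $c|s_k|$.

\begin{IEEEproof}
We first put the problems on a common scale. Write the variables of \eqref{eq:GLS} as $(c\m u,c\m\sigma)$, so that $\m\sigma\in\mathcal S$. Since $\|\m y\|_2^2=c^2L$, the objective becomes $cL(u_1+\bar\sigma+\m y^H\m R^{-1}\m y)$. Multiply the three objectives in \eqref{eq:AND} by $2/\sqrt L$, $2$ and $2/\tau$, respectively, and add $\tau$ to the last. Each becomes $2\an{\m z_\Omega}+g(\m y-\m z_\Omega)$. With the definition \eqref{eq:norm} written out, AND, its SDP and GLS now read
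\begin{align}
&\min\ 2\sum_k|s_k|+g\Big(\m y-\sum_k s_k\m a_\Omega(f_k)\Big)
&&\text{over finite families }(f_k,s_k), \tag{A}\\
&\min\ u_1+x+g(\m y-\m z_\Omega)
&&\text{subject to \eqref{eq:LMIS}}, \tag{S}\\
&\min\ u_1+t+\bar\sigma
&&\text{subject to \eqref{eq:LMIG}},\ T(\m u)\ge\m 0,\ \m\sigma\in\mathcal S. \tag{G}
\end{align}

\emph{Step 1: from (A) to (S).} Given $(f_k,s_k)$, write $s_k=|s_k|\phi_k$ with $|\phi_k|=1$, and set
\[
\begin{bmatrix}x&\m z^H\\ \m z&T(\m u)\end{bmatrix}
=\sum_k|s_k|\begin{bmatrix}\phi_k^H\\ \m a(f_k)\end{bmatrix}\begin{bmatrix}\phi_k^H\\ \m a(f_k)\end{bmatrix}^H\ge\m 0 .
\]
Then $x=u_1=\sum_k|s_k|$ and $\m z=\sum_k s_k\m a(f_k)$, so the cost is unchanged.

\emph{Step 2: from (S) to (G).} Given a feasible $(x,\m u,\m z)$, let $(\m\sigma,\m r)$ attain the minimum in Lemma~\ref{lem:N} for $\m e=\m y-\m z_\Omega$. Keep $\m u$ and set $t=x+\m r^H\m D\m r$. By \eqref{eq:LMIS}, $T(\m u)\ge\m 0$ and
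\[
\begin{bmatrix}t&\m y^H\\ \m y&\m R\end{bmatrix}
=\begin{bmatrix}x&\m z_\Omega^H\\ \m z_\Omega&T(\m u)_\Omega\end{bmatrix}
+\begin{bmatrix}\m r^H\\ \m I\end{bmatrix}\m D\begin{bmatrix}\m r&\m I\end{bmatrix}\ge\m 0 .
\]
Since $t+\bar\sigma=x+g(\m e)$, the cost is again unchanged.

\emph{Step 3: from (G) to (A).} Let $(t,\m u,\m\sigma)$ be feasible. By \eqref{eq:LMIG}, $t\ge2\,\mathrm{Re}(\m v^H\m y)-\m v^H\m R\m v$ for all $\m v$. This forces $\m y$ to be orthogonal to $\ker\m R$. So $\m y=\m R\m v$ for some $\m v$, and for this $\m v$ the inequality reads $t\ge\m v^H\m R\m v$. Take any Vandermonde decomposition $(f_k,p_k)$ of $T(\m u)$ and set
\[
w_k=\m a_\Omega(f_k)^H\m v,\qquad s_k=p_kw_k .
\]
Then $\m y=\m R\m v=\sum_k s_k\m a_\Omega(f_k)+\m D\m v$, so the residual in (A) is $\m D\m v$. By $u_1=\sum_kp_k$ and Lemma~\ref{lem:N},
\begin{equation}\label{eq:key}
\begin{split}
u_1+t+\bar\sigma
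&\ \ge\ \sum_k p_k\big(1+|w_k|^2\big)+\bar\sigma+\m v^H\m D\m v\\
&\ \ge\ \underbrace{2\sum_k|s_k|+g(\m D\m v)}_{\text{cost in (A)}}\ +\ \sum_k p_k\big(1-|w_k|\big)^2 .
\end{split}
\end{equation}

\emph{Closing the cycle.} No step increases the cost. Hence the three infima are equal, and each step sends solutions to solutions. Step 1 therefore gives (i)$\Rightarrow$(ii), and Step 2 gives (ii)$\Rightarrow$(iii). At a solution of (G), the last sum in \eqref{eq:key} must vanish. Then $|s_k|=p_k$ for all $k$, which gives (iii)$\Rightarrow$(i) and the final assertion.

For existence, the feasible set of (G) is closed, and it is nonempty by Steps 1 and 2. Its sublevel sets are bounded, because $t,\sigma_j\ge0$ and $|u_m|\le u_1$ for all $m$. So (G) has a solution, and the cycle carries it to solutions of (A) and (S).
\end{IEEEproof}

\subsection{Implications of the Proof}

\begin{rem}[Optimal values]
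Let $V$ be the optimal value of \eqref{eq:AND}. Undoing the scaling shows that the optimal value of GLS is $2\|\m y\|_2V$ in Case 1, $2\sqrt L\|\m y\|_2V$ in Case 2, and $L\sigma_0+2\|\m y\|_2^2V/\sigma_0$ in Case 3. These agree with the values found in \cite{YX}.
\end{rem}

\begin{rem}[The SDP formula]
Take $\mathcal S=\{\m 0\}$, with $g(\m 0)=0$ and $g=+\infty$ elsewhere. Lemma~\ref{lem:N} then holds trivially, with $\min\emptyset=+\infty$, and Steps 1--3 apply to all points of finite cost, for any $\m y\in\bC^L$. The equality of the values of (A) and (S) becomes
\begin{equation}\label{eq:SDPformula}
\an{\m y}=\min\big\{\tfrac12(x+u_1):\ \text{\eqref{eq:LMIS} holds and }\m z_\Omega=\m y\big\}.
\end{equation}
This is the characterization of \cite{BTR,TBSR}, in the missing data form of \cite[Lemma 1]{YX}.
\end{rem}

\subsection{Relation to Existing Proofs}\label{sec:compare}

The proof in \cite{YX} rests on four identities, each of which evaluates a minimization problem:
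\begin{enumerate}
\item the formula \eqref{eq:SDPformula}, quoted from \cite{BTR} for complete data and adapted in Lemmas 1 and 3 of \cite{YX};
\item a minimum-norm formula for $\m y^H(\m A\m A^H)^{-1}\m y$ (Lemma 4 there);
\item a formula that splits $\m y^H\m R^{-1}\m y$ into signal and noise terms (Lemma 5 there);
\item a formula that eliminates the missing samples (Lemma 6 there).
\end{enumerate}
The shorter argument of \cite{SZL} needs only a version of the third identity, but it concerns a finite dictionary and involves no SDP. To reach statement (ii) along that route, one adds Lemma~\ref{lem:V} and the first identity, together with a description of its minimizers. Its divisions by $p_k$ and $\sigma_j$ must also be interpreted when these vanish. The proof above neither establishes nor quotes any of the four identities in advance. Each step only exhibits a feasible point, and the reverse inequality comes from the other two steps.

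The ingredients have the following sources. Step 1 is the easy half of the proof of \cite[Proposition II.1]{TBSR}, whose other half uses the Vandermonde decomposition, as Step 3 does. The Gram block in Step 2 is of the kind used in \cite[Lemma 4]{YX}. The amplitudes in Step 3 are the linear minimum mean square error estimates that appear in \cite[Lemma 3]{SZL}, and the map $p_k\mapsto|s_k|$ is, up to normalization, the SPICE update \cite{SBL,SZL}. Lemma~\ref{lem:N} is the minimization over noise variances carried out in \cite{SZL,YX}, stated without inverses.

\section{Conclusion}\label{sec:concl}

AND, its SDP and GLS were joined by a cycle of three substitutions along which the cost cannot grow. This proves the equivalence theorem of Yang and Xie for all three noise models and every sampling set. One sum of squares, in \eqref{eq:key}, accounts for the proportionality between the powers of GLS and the amplitudes of AND.

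\appendix[Proof of Lemma \ref{lem:V}]

The following argument is known; see \cite{GB,CV}. Factor $T(\m u)=\m B\m B^H$, where $\m B$ is square with rows $\m b_1,\dots,\m b_M$. The Toeplitz property says that $\m b_1,\dots,\m b_{M-1}$ and $\m b_2,\dots,\m b_M$ have the same Gram matrix. Hence $\m b_m\mapsto\m b_{m+1}$ defines a linear isometry between their spans. Extend it to a unitary matrix $\m U$, so that $\m b_m=\m b_1\m U^{m-1}$. By the spectral theorem, $\m U=\m Q\,\mathrm{diag}(e^{i2\pi f_k})\,\m Q^H$ with $\m Q$ unitary. The $k$th column of $\m B\m Q$ is then $\beta_k\m a(f_k)$, where $\beta_k$ is the $k$th entry of $\m b_1\m Q$. Therefore
\[
T(\m u)=(\m B\m Q)(\m B\m Q)^H=\sum_k|\beta_k|^2\,\m a(f_k)\m a(f_k)^H .
\]
Dropping the terms with $\beta_k=0$ completes the proof.

\end{document}
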